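\documentclass[twocolumn,noshowpacs,noshowkeys,pra]{revtex4}
\usepackage{times}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\trace}{Tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\CN}{\mathcal{CN}}

\begin{document}
\title{An elementary proof of the square root law for the thermal noise
  bosonic channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the square root law of Bash, Guha,
Goeckel and Towsley for communication with \emph{low probability of detection}
(LPD) over the thermal noise bosonic channel. In $n$ channel uses, Alice
reliably sends order $\sqrt{n}$ bits to Bob, who has only a homodyne receiver,
while every quantum measurement available to the warden Willie errs with
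probability at least $\frac12-\epsilon$. The proof uses no entropy, no trace
distance and no coding theorem. For Willie, we differentiate his alarm
probability with respect to the mean photon number and apply the
Cauchy--Schwarz inequality. For Bob, we project his readings onto each
codeword, which gives every wrong codeword an exactly Gaussian score. Alice
keeps the photon budget of the original proof, and the number of bits exceeds
the one stated there. The square root law against a warden with dark counts
follows by a change of parameters.
\end{abstract}
\maketitle

A cipher conceals what a message says, but it does not conceal that a message
was sent. In \emph{low probability of detection} (LPD) communication, Alice
must reach Bob while a warden, Willie, remains unable to tell her signal from
background noise. On the classical Gaussian channel she can send order
$\sqrt{n}$ bits in $n$ channel uses, and no more \cite{awgn}. Bash, Guha,
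Goeckel and Towsley \cite{bggt} proved that order $\sqrt{n}$ bits are also
achievable on a lossy optical channel with thermal noise, even when Willie may
make any quantum measurement and Bob has a conventional receiver; see also
\cite{natcomm}.

Their proof passes from Willie's error probability to the trace distance by
Helstrom's formula, and from there to the quantum relative entropy by the
quantum Pinsker inequality. It then uses additivity, evaluates the relative
entropy of two thermal states, and bounds the result by Taylor's theorem. For
Bob it imports a random coding bound from \cite{awgn}, which is obtained by
integrating a pairwise error probability against a chi-squared density.

Later work has refined the result with heavier tools.
Ref.~\cite{bullock} treats discrete constellations through a fourth-order
expansion of the relative entropy. Ref.~\cite{gagatsos} finds the optimal
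constant under a relative entropy criterion, using position-based coding and a
quantum receiver for Bob. The recent treatment of fixed Gaussian receivers in
\cite{qian} uses relative entropy for Willie and information densities for Bob.
Covertness has also been studied directly in trace distance \cite{web}, and
through fidelity in the context of sensing \cite{tham}.

Here we keep the secret Gaussian codebook of \cite{bggt}, together with the
observation made there that it leaves Willie with a thermal state. We replace
all of the analysis that follows that observation. The intermediate quantities
listed above turn out to be unnecessary, because both error probabilities can
be bounded directly. Beyond the channel model and calculus, we need only the
Cauchy--Schwarz inequality, the Gaussian tail bound and the weak law of large
numbers.

Both of our steps adapt classical ideas. Differentiating an expectation and
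applying Cauchy--Schwarz is the argument behind the Cram\'er--Rao inequality
\cite{rao}. Comparing correlations with a threshold is the textbook analysis of
orthogonal signals \cite[Ch.~8]{gallager}, and it is used with Gaussian
codewords in \cite{joseph}. The low-power rate that Bob attains was obtained for
classical LPD communication by information spectrum methods in \cite{wwz}. Our
contribution is the short proof that these ideas yield for the bosonic channel.

To state the results, let $\eta\in(0,1)$ be the transmissivity from Alice to
Bob, and let $N_B$ be the mean photon number of the environment. Bob's homodyne
noise power is
\begin{align}
\label{eq:sigma}\sigma^2=\frac{2(1-\eta)N_B+1}{4\eta}.
\end{align}
Willie collects a fraction $\gamma$ of Alice's photons, along with $N_W$ thermal
photons per mode on average. If he takes everything that misses Bob, as in the
proof in \cite{bggt}, then $\gamma=1-\eta$ and $N_W=\eta N_B$. We leave these
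two parameters free, so that a warden who is granted \emph{all} of Alice's
photons ($\gamma=1$) is covered too. We write $\mathbb{P}_e^{(w)}$ for Willie's
detection error probability and $\mathbb{P}_e^{(b)}$ for Bob's probability of
decoding the wrong message.

The first theorem is \cite[Th.~1]{bggt}, with an explicit constant.

\begin{theorem}\emph{(Square root law for the thermal noise channel)}
\label{th:thermal}
Let $N_W>0$, $0<\gamma\leq1$ and $\epsilon>0$, and set
\begin{align}
\label{eq:C}C=\frac{\epsilon\sqrt{N_W(1+N_W)}}{\gamma\sigma^2}.
\end{align}
Fix $0<c<C/\ln2$. Using coherent states and a secret shared with Bob, Alice can
send $\lfloor c\sqrt{n}\rfloor$ bits in $n$ channel uses so that:
\begin{enumerate}
\item[(i)] $\mathbb{P}_e^{(w)}\geq\frac12-\epsilon$ for every $n$ and every
  joint quantum measurement on Willie's $n$ modes;
\item[(ii)] $\mathbb{P}_e^{(b)}\to0$ as $n\to\infty$ when Bob uses a homodyne
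  receiver.
\end{enumerate}
\end{theorem}

The companion result \cite[Th.~4]{bggt}, in which the noise comes from Willie's
own detector, is then a corollary.

\begin{theorem}\emph{(Square root law with dark counts)}
\label{th:dark}
Let $N_B=0$. Suppose that Willie collects all the light that misses Bob, but
must measure each mode with an on-off detector that has independent dark clicks
with probability $p_d\in(0,1)$. Then the conclusions of
Theorem~\ref{th:thermal} hold, for every test on his record of clicks, with
$C=4\eta\epsilon\sqrt{p_d}/(1-\eta)$.
\end{theorem}

We first fix the model, and then prove the two theorems in order.

\section{Prerequisites}

\textit{Channel model}---Let $\CN(0,\nu)$ denote the law of a complex variable
whose real and imaginary parts are independent $\mathcal{N}(0,\nu/2)$. The
thermal state with mean photon number $\nu$ is a Gaussian mixture of coherent
states, and also a geometric mixture of number states:
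\begin{align}
\label{eq:thermal}
\hat\tau_\nu=\mathop{\mathbb{E}}_{\zeta\sim\CN(0,\nu)}\ket{\zeta}\bra{\zeta}
=\sum_{k=0}^\infty\frac{\nu^k}{(1+\nu)^{k+1}}\ket{k}\bra{k}.
\end{align}
This geometric distribution has mean $\nu$ and variance $\nu(1+\nu)$.

Each channel use combines Alice's mode with a fresh environment mode, in the
state $\hat\tau_{N_B}$, on a beamsplitter. Coherent inputs $\ket{\alpha}$ and
$\ket{\zeta}$ produce $\ket{\sqrt{\eta}\,\alpha+\sqrt{1-\eta}\,\zeta}$ at Bob's
port and $\ket{\sqrt{1-\eta}\,\alpha-\sqrt{\eta}\,\zeta}$ at the other port.
Homodyne detection of $\ket{\beta}$ returns $\mathrm{Re}\,\beta$ plus
$\mathcal{N}(0,\frac14)$ noise, and Bob divides this reading by $\sqrt{\eta}$.
Thus, when Alice sends $\ket{\alpha}$,
\begin{align}
\label{eq:bob}&\text{Bob reads }\mathrm{Re}\,\alpha+z,
  &&z\sim\mathcal{N}(0,\sigma^2),\\
\label{eq:willie}&\text{Willie receives }\ket{\sqrt{\gamma}\,\alpha+w},
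  &&w\sim\CN(0,N_W).
\end{align}
The noise is independent of Alice's input and independent across channel uses.
Any dependence between $z$ and $w$ is irrelevant, since we analyze the two
receivers separately.

\textit{Hypothesis testing}---Under $H_0$ Alice is silent ($\alpha=0$), and
under $H_1$ she sends a codeword. Any procedure by which Willie decides between
them is described by an operator $0\leq\hat\Lambda\leq\hat{I}$ on his $n$ modes:
on the state $\hat\rho$ he raises an alarm with probability
$\trace[\hat\Lambda\hat\rho]$. His error probability is
$\mathbb{P}_e^{(w)}=(\mathbb{P}_{FA}+\mathbb{P}_{MD})/2$, the average of his
false alarm and missed detection probabilities. As in \cite{bggt}, the shared
secret is a single-use random codebook. Willie knows its distribution but not
its value, and all error probabilities are averaged over it.

\section{Thermal Noise Channel ($N_B>0$)}

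The idea is that Alice adds order $\sqrt{n}$ photons in total. Willie must
compare them with the fluctuations of the photon count in $n$ modes, which are
also of order $\sqrt{n}$. Bob knows which directions to examine, and along each
of them the noise is of constant size.

\medskip
\begin{proof}\emph{(Theorem~\ref{th:thermal}).}
\textit{Construction:}
Let $M=\lfloor c\sqrt{n}\rfloor$ and
\begin{align}
\label{eq:nbar}\bar{n}=\frac{4\epsilon\sqrt{N_W(1+N_W)}}{\gamma\sqrt{n}}.
\end{align}
Alice and Bob secretly draw $2^M$ codewords
$\boldsymbol{\alpha}_m\in\mathbb{C}^n$ with independent $\CN(0,\bar{n})$
entries. Alice sends message $m$ as the product coherent state
$\ket{\boldsymbol{\alpha}_m}$. By symmetry, assume that the message is $m=1$.

\textit{Analysis (Willie):}
Variances of independent Gaussians add. Hence, by \eqref{eq:thermal} and
\eqref{eq:willie}, Willie holds $\hat\tau_\nu^{\otimes n}$, with $\nu=N_W$ under
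$H_0$ and $\nu=N_W+\gamma\bar{n}$ under $H_1$. For photon numbers
$\mathbf{k}=(k_1,\ldots,k_n)$, put $K=k_1+\cdots+k_n$ and
$a(\mathbf{k})=\bra{\mathbf{k}}\hat\Lambda\ket{\mathbf{k}}\in[0,1]$. His alarm
probability is
\begin{align}
f(\nu)=\sum_{\mathbf{k}}a(\mathbf{k})\,\frac{\nu^{K}}{(1+\nu)^{n+K}}.
\end{align}
We may differentiate term by term, since $(1+\nu)^nf(\nu)$ is a convergent
power series in $\nu/(1+\nu)$. Differentiation multiplies each term by
$(K-n\nu)/(\nu(1+\nu))$. Under the geometric weights, $K$ has mean $n\nu$ and
variance $n\nu(1+\nu)$. We may therefore replace $a$ by $a-\frac12$, which is
at most $\frac12$ in absolute value, and Cauchy--Schwarz gives
\begin{align}
\label{eq:slope}
f'(\nu)=\frac{\mathbb{E}\left[(a-\frac12)(K-n\nu)\right]}{\nu(1+\nu)}
\leq\frac12\sqrt{\frac{n}{\nu(1+\nu)}}.
\end{align}
The right side decreases in $\nu$, so \eqref{eq:nbar} yields
$f(N_W+\gamma\bar{n})-f(N_W)\leq2\epsilon$. The left side of this last
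inequality is $1-\mathbb{P}_{MD}-\mathbb{P}_{FA}$, which proves (i).

\textit{Analysis (Bob):}
The vectors $\mathbf{x}_m=\mathrm{Re}\,\boldsymbol{\alpha}_m$ have independent
$\mathcal{N}(0,P)$ entries, where $P=\bar{n}/2\to0$ and
$nP=2\sigma^2C\sqrt{n}\to\infty$. By \eqref{eq:bob}, Bob reads
$\mathbf{y}=\mathbf{x}_1+\mathbf{z}$. He outputs the message with the largest
score
\begin{align}
S_m=\mathbf{y}\cdot\mathbf{x}_m/\|\mathbf{x}_m\|.
\end{align}
Fix $\theta\in(0,1)$ with $\theta^2C>c\ln2$, and let $t=\theta\sqrt{nP}$. Bob is
correct if $S_1>t$ and no other score exceeds $t$.

The true score $S_1$ is $\|\mathbf{x}_1\|$ plus an $\mathcal{N}(0,\sigma^2)$
variable. By the law of large numbers $\|\mathbf{x}_1\|^2/(nP)\to1$ in
probability. Hence $S_1/\sqrt{nP}\to1$ in probability, and
$\mathbb{P}(S_1\leq t)\to0$.

A wrong score is the projection of the isotropic Gaussian vector $\mathbf{y}$
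onto an independent unit vector, so it is exactly $\mathcal{N}(0,\sigma^2+P)$.
By the union bound and the Gaussian tail bound, some wrong score exceeds $t$
with probability at most
\begin{align}
\label{eq:union}
2^Me^{-t^2/(2(\sigma^2+P))}
\leq e^{-(\theta^2C-c\ln2-o(1))\sqrt{n}}\to0.
\end{align}
This proves (ii).
\end{proof}

\medskip
\noindent\emph{Remark (constants).}
For $\gamma=1-\eta$ and $N_W=\eta N_B$, the photon budget \eqref{eq:nbar} is
exactly that of \cite[Eq.~(9)]{bggt}. The number of bits stated in
\cite[Eq.~(11)]{bggt} is $C\sqrt{n}+\mathcal{O}(1)$, whereas
Theorem~\ref{th:thermal} allows any coefficient below $C/\ln2\approx1.44\,C$.
The value $C/\ln 2$ is also what \cite[Eq.~(10)]{bggt} gives when solved as
written. That equation, however, inserts the power $\bar{n}$ into the bound of
\cite{awgn}, although the measured quadrature carries only $\bar{n}/2$. With
the latter value, the imported bound gives $C/(2\ln2)$.

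\medskip
\noindent\emph{Remark (decay of the error).}
Bob's error probability decays exponentially in $\sqrt{n}$, as it does in
\cite{bggt}. Fix $\phi\in(\theta,1)$. If $S_1\leq t$, then either
$\|\mathbf{x}_1\|\leq\phi\sqrt{nP}$ or the noise term in $S_1$ is at most
$-(\phi-\theta)\sqrt{nP}$. The chi-squared and Gaussian Chernoff bounds give
\begin{align}
\mathbb{P}(S_1\leq t)\leq\bigl(\phi^2e^{1-\phi^2}\bigr)^{n/2}
+e^{-(\phi-\theta)^2C\sqrt{n}},
\end{align}
where $\phi^2e^{1-\phi^2}<1$. Adding \eqref{eq:union} proves the claim.

\section{Pure Loss Channel ($N_B=0$) with Dark Counts at Willie's Receiver}

We use the click detector model of \cite{bggt}. Their Theorem~4 leaves Bob's
receiver unspecified, and their proof gives him a photon counter. Here he keeps
his homodyne receiver, so no new code is needed.

\medskip
\begin{proof}\emph{(Theorem~\ref{th:dark}).}
With a Gaussian codebook of mean photon number $\bar{n}$, Willie receives
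$\hat\tau_s^{\otimes n}$, where $s=0$ under $H_0$ and $s=(1-\eta)\bar{n}$ under
$H_1$. His detector stays silent in each mode, independently, with probability
$(1-p_d)/(1+s)$. A noiseless on-off detector would produce the same statistics
on $\hat\tau_\nu^{\otimes n}$ with $\nu=(p_d+s)/(1-p_d)$. Every test on his
clicks is therefore among those covered by the proof of
Theorem~\ref{th:thermal}, with
\begin{align}
N_W=\frac{p_d}{1-p_d},\qquad\gamma=\frac{1-\eta}{1-p_d}.
\end{align}
That proof uses neither $\gamma\leq1$ nor $N_B>0$. Substituting these values
and $\sigma^2=1/(4\eta)$ into \eqref{eq:C} gives the stated constant.
\end{proof}

\section{Conclusion}

The achievability of the square root law on the thermal noise channel follows
from two elementary facts. No measurement on $n$ thermal modes has an alarm
probability that rises faster than \eqref{eq:slope} allows, and the projection
of Bob's readings onto a wrong codeword is Gaussian. Quantum mechanics enters
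only through the channel model and the two expressions for a thermal state in
\eqref{eq:thermal}. We have not revisited the partial converse or the pure loss
impossibility theorem of \cite{bggt}, and we do not claim that the constant
$C/\ln2$ is optimal.

\end{document}
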